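# Zip-lock Trees: Making History-Independent Search Trees Almost Perfectly Balanced

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce *zip-lock trees*, strongly history-independent binary search trees with a parameter $0<\varepsilon\le1$. An $n$-node zip-lock tree always has height at most $\lceil\log(n+1)+\varepsilon\rceil$. The expected depth of every key is at most the average depth of a perfectly balanced tree plus $\varepsilon+o(1)$, hence at most $\log n-0.9139+\varepsilon+o(1)$. The corresponding bound for treaps and zip-zip trees is $1.3863\log n-1+o(1)$. An update takes $O(\log n+1/\varepsilon)$ expected time and changes $O(1/\varepsilon)$ pointers in expectation. We prove that this number of changes is optimal, even without history independence. A node needs only $O(1)$ expected bits of metadata, which answers a question of Gila, Goodrich, and Tarjan.

## 1 Introduction

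A search tree is *strongly history independent* [12] if looking at it, even repeatedly, reveals nothing about past operations beyond the sets stored at the times of observation. The usual way to obtain this property is to make the tree a function of the current key set and of random choices that are fixed once and for all. Treaps [19] and zip trees [21] work this way when each key keeps a fixed random rank.

Gila, Goodrich, and Tarjan [10] refined zip trees into *zip-zip trees*. Their main theorem says that the $j$-th smallest of $n$ keys has expected depth
$$H_j+H_{n-j+1}-1+o(1)\le 1.3863\log n-1+o(1),$$
where $H_k$ is the $k$-th harmonic number and logarithms are base two. This matches treaps while using $O(\log\log n)$ bits of metadata per node. They also give a variant with $O(1)$ expected bits per node that is not history independent, and they ask whether one can have both properties together with good depth and height.

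A typical search in these trees is about 39% longer than in a perfectly balanced tree. In this paper, we show that history independence does not require this overhead. Let $D(n)$ be the least possible average depth in an $n$-node binary search tree. For each $0<\varepsilon\le1$, our *zip-lock trees* are strongly history independent and have the following properties.

1. Every key has expected depth at most $D(n)+\varepsilon+O(1/\sqrt{\varepsilon n})$.
2. The height is at most $\lceil\log(n+1)+\varepsilon\rceil$ for every outcome of the random choices.
3. An update takes $O(\log n+1/\varepsilon)$ expected time and makes $O(1/\varepsilon)$ expected changes to the tree.
4. If $\varepsilon n\ge\log^2n$, each node stores $O(1)$ expected bits of metadata. With high probability, no node stores more than $O(\log\log n)$ bits.

With $\varepsilon$ constant, we keep the $O(\log n)$ expected update time and $O(1)$ expected pointer changes of zip-zip trees. With $\varepsilon=1/\log n$, updates still take $O(\log n)$ expected time, and the depth bound is optimal up to an additive $o(1)$. (Like the secondary ranks of [10], this setting needs an advance estimate of $\log n$.) In both cases, for large $n$, *every* key has smaller expected depth than in a zip-zip tree, including the keys near the two ends. We also show that the trade-off between balance and restructuring is tight.

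Two things are given up. An update is no longer a single zip or unzip, and our update bounds hold in expectation rather than with high probability.

**Additional Prior Work.** Without history independence, trees of very small height are well understood. The neighbor trees of Maurer, Ottmann, and Six [13] pair up the nodes of each level with only rare exceptions. Improving on Andersson and Lai [1], Fagerberg [8] maintained height $\lceil\log(n+1)+\varepsilon\rceil$ with $O(1/\varepsilon)$ amortized rebalancing work, matching his earlier lower bound [7]. These are the closest results to ours, but their trees depend on the order of the updates. We attain the same trade-off with history independence, and in expectation for each single update.

Without randomness, unique representation forces polynomial costs in the models of Snyder [20] and of Andersson and Ottmann [2]. With randomness, choosing each root as the median of a sample [15] lowers the constant $1.3863$, but the constant stays above $1$ for any fixed sample size. History-independent list labeling [3] gives an implicit search tree of height $\log n+O(1)$, at an expected cost of $\Theta(\log^{3/2}n)$ moves per update. Work on history-independent multiway trees [4, 11, 18] addresses block transfers and load factors. We know of no earlier history-independent binary search tree with depth $\log n+O(1)$ and $O(\log n)$ expected update time.

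Several of our ingredients are borrowed. Promoting keys so that few consecutive ones are skipped is the idea of deterministic skip lists [14] and neighbor trees. Cutting a sequence at randomly chosen keys to keep changes local goes back to skip lists [16] and to Pugh and Teitelbaum [17]. Randomizing the sizes at which a structure is rebuilt is a standard device for history independence (see [12]), and Seidel and Aragon [19] analyzed treaps under limited independence. What is new is to alternate promotions between random cut points that thin out faster than the lists do, with a random parity on each level.

## 2 A Review of Zip Trees and Perfect Balance

The *depth* of a key is the number of nodes on its search path, so the root has depth 1. The *height* of a tree is the largest depth. The $n$ keys determine $n+1$ *gaps*, one for each null pointer, and the depth of a gap is the number of nodes visited by a search that ends there. We assume that the updates are chosen independently of the random choices, and that a machine word has $\omega\ge\log(2n+4)$ bits.

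As in [10, 21], history independence refers to the linked structure and the fields stored in it. See [5] for history-independent memory allocation.

**Zip Trees.** Each key $y$ has a *rank* $r(y)$, with $\Pr(r(y)\ge k)=2^{-k}$ for integers $k\ge0$. A zip tree is the binary search tree that is max-heap ordered by rank, with ties going to the smaller key. We use these same ranks, and we ask for the rank of a key only when it is inserted.

Our proofs need the ranks to be only six-wise independent. For word-sized keys, they can therefore be generated by a random polynomial of degree five [22], which takes $O(1)$ words. (Our trees never distinguish between ranks above $\log(n+1)$, so truncating the ranks is harmless.)

We use one tail bound. If $X$ is a sum of four-wise independent random variables in $[0,1]$ and $E[X]\le\mu$, then $E[(X-E[X])^4]\le\mu+3\mu^2$. Hence
$$\Pr(|X-E[X]|\ge\mu)\le 4/\mu^2, \tag{1}$$
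where the case $\mu<1$ is trivial.

**Zip Trees Without Ties.** Call an assignment $\ell$ of nonnegative integer *levels* to keys *tie-free* if any two keys of equal level have a key of higher level between them. Such an assignment defines a unique binary search tree that is max-heap ordered by level. In this tree:

- levels strictly decrease along every downward path;
- $z$ is an ancestor of $y$ exactly when $z$ has the highest level among the keys from $z$ to $y$, inclusive.

The tree can be built from the sorted keys in linear time with a stack [9].

**Perfect Balance.** For real $N\ge1$, define
$$f(N)=\max_{k\in\mathbb Z}\,\bigl(k+1-2^k/N\bigr).$$

**Lemma 1.** *The maximum is attained at $k=\lceil\log N\rceil$. The function $f$ is increasing, and for $\eta\ge0$,*
$$f(2N)=f(N)+1,\qquad f(N)\le\log N+0.0861,\qquad f((1+\eta)N)\le f(N)+2\eta.$$
*Moreover, $D(n)=(1+1/n)f(n+1)-1$.*

*Proof.* Raising $k$ by one changes the expression by $1-2^k/N$, which locates the maximum. Monotonicity and the first identity follow from the definition. The second bound holds because $1+v-2^v<0.0861$ for all real $v$. For the third, let $N'=(1+\eta)N$ and $k=\lceil\log N'\rceil$. Then $f(N')-f(N)\le2^k(1/N-1/N')\le2\eta$.

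In any binary search tree, the gap depths $d$ satisfy $\sum2^{-d}=1$, and their sum is $n$ plus the sum of the key depths. For integers $d$ and $k$, we have $d\ge k+1-2^{k-d}$, with equality if $d\in\{k-1,k\}$. Take $k=\lceil\log(n+1)\rceil$ and sum over the gaps. This gives $\sum d\ge(n+1)f(n+1)$, with equality for a complete tree. ∎

## 3 Zip-lock Trees

In this section, we define zip-lock trees, bound their height and depth, and show how to update them.

**Alternating Skip Lists.** As a warm-up, consider a skip list in which every second key of each list is promoted to the next list. It is perfectly balanced, but one insertion reverses the parity of all later keys. To contain the damage, we restart the alternation in step $i$ at random *anchors*, which make up a fraction $p_i$ of all keys.

Informally, an anchor in step $i$ wastes room for about $2^i$ keys, so the relative waste is about $\sum_i2^ip_i$. An update disturbs step $i$ with probability about $2^{-i}$, and it then affects about $2^{-i}/p_i$ keys. Its expected cost is thus about $\sum_i4^{-i}/p_i$. Both series converge when $p_i$ decays like $2^{-3i/2}$.

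We now make this precise. Let $K$ be the least power of two that is at least $32/\varepsilon$. The *reach* of a key $y$ is
$$s(y)=\max\bigl\{0,\ \lfloor\tfrac23(r(y)-\log K)\rfloor\bigr\}.$$
For $i\ge1$, we call $y$ an *$i$-anchor* if $s(y)\ge i$. This happens with probability $p_i=2^{-\lceil3i/2\rceil}/K$, so
$$\sum_{i\ge1}2^ip_i=\frac2K,\qquad E[2^{s(y)}]=1+\frac1K\le2,\qquad\sum_{i\ge1}\frac{4^{-i}}{p_i}=O(K). \tag{2}$$

When the structure is created, we draw a *seed*, independently of the ranks. It consists of independent fair bits $b_1,b_2,\ldots$, of which at most $\omega$ are ever used, and independent uniform integers $\sigma,\tau\in[0,2^{2\omega})$.

For a set $S$ of $n\ge1$ keys, define sorted lists $S=S_0\supseteq S_1\supseteq\cdots$ as follows. The $i$-anchors, which lie in $S_{i-1}$ by induction, cut the other keys of $S_{i-1}$ into *runs*.

> **Promotion rule.** The list $S_i$ consists of the $i$-anchors and, from each run, the $k$-th key for every $k$ such that $k+b_i$ is even.

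Thus a run of $a$ keys contributes $\lfloor(a+b_i)/2\rfloor$ keys to $S_i$. See Figure 1.

```
S3:                    7
S2:           4        7          11
S1:     2     4     6  7     9    11    13
S0:  1  2  3  4  5  6  7  8  9 10 11 12 13
```
*Figure 1. The lists when $b_1=b_2=b_3=0$, key 7 has reach 1, and all other keys have reach 0.*

**Lemma 2.**

*(a) Of any two consecutive keys of $S_{i-1}$, at least one is in $S_i$. Hence $2^i(|S_i|+1)$ is nondecreasing in $i$.*

*(b) Given the ranks, a key $y\in S$ is in $S_i$ with probability $\min\{1,2^{s(y)-i}\}$. Hence $2^{-i}\le\Pr(y\in S_i)\le2^{1-i}$.*

*(c) For every interval $I$,*
$$2^i\bigl(|S_i\cap I|-1\bigr)\le|S\cap I|-1+\sum_{y\in S\cap I}\bigl(2^{\min\{s(y),i\}+1}-2\bigr).$$
*In particular, $|S_i\cap I|\le1+2^{1-i}\sum_{y\in S\cap I}2^{s(y)}$.*

*Proof.* The first claim of (a) is immediate from the rule, and it gives $|S_{i-1}|\le2|S_i|+1$.

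For (b), the key $y$ is promoted in each of the first $s(y)$ steps. In a later step $i$, its position in its run does not depend on $b_i$, so it is promoted with conditional probability $1/2$. The unconditional bounds follow from (2).

For (c), let $m_i=|S_i\cap I|$, and let $a_i$ be the number of $i$-anchors in $I$. The other $m_{i-1}-a_i$ keys of $S_{i-1}\cap I$ form at most $a_i+1$ pieces of runs. A piece of length $a$ contributes at most $(a+1)/2$ keys. Hence $m_i-1\le(m_{i-1}-1)/2+a_i$. Multiply by $2^i$ and telescope. ∎

**Zip-lock Trees.** We use these lists until about $\sqrt{n/\varepsilon}$ keys remain, and we arrange the remaining keys in a balanced *cap*.

To choose where to stop, let $\theta_i=K4^i+(\tau\bmod K4^i)$. Let $M$ be the largest $i\ge1$ with $\theta_i\le n+1$, or $0$ if there is none. Then
$$n+1<8K4^M,\qquad\text{and}\qquad K4^M\le n+1\ \text{ if }M\ge1. \tag{3}$$
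Call $S$ *regular* if
$$2^M(|S_M|+1)\le(1+8/K)(n+1).$$
Put $L=M$ if $S$ is regular, and $L=0$ otherwise. For a key $y\notin S_L$, its level $\ell(y)$ is the largest $i$ with $y\in S_i$.

It remains to assign levels to the $m=|S_L|$ keys of the cap. By Lemma 2(a) and (3), we have $m\ge1$ and $m+1\ge2^M$. Pad $S_L$ with $u=\lfloor m/K\rfloor$ dummy entries at each end, and set
$$\bar m=m+2u,\qquad g=\lceil\log(\bar m+1)\rceil,\qquad t=\bar m+1-2^{g-1},\qquad q=\lfloor(\bar m+1)/2\rfloor.$$
Note that $1\le t\le q$. Assign levels to the padded list in three steps.

1. For $0\le a<q$, the entry in position $2a+1$ gets level $L$ if $(a+\sigma)\bmod q<t$.
2. Among the other $2^{g-1}-1$ entries, the $k$-th gets level $L+1+\nu(k)$, where $2^{\nu(k)}$ is the largest power of two dividing $k$.
3. The first real key takes the highest level found among itself and the dummies before it. The last real key does the same with the dummies after it. The dummies are then discarded.

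Step 1 spreads the imbalance of the cap evenly over the keys. Step 3 keeps the smallest and largest keys shallow. The level of a cap key depends only on $L$, $m$, $\sigma$, and its position in $S_L$.

The *zip-lock tree* of $S$ is the binary search tree that is max-heap ordered by $\ell$. Each node stores its rank and its level. A header of $O(1)$ words stores the seed, $n$, $L$, and $m$. All of this is a function of $S$, the ranks, and the seed.

**Lemma 3.** *The levels are tie-free and lie in $\{0,\ldots,L+g-1\}$. The first and last keys of $S_L$ have level at least $L+\log(u+2)-1$. Also,*
$$2^L(\bar m+1)\le(1+\varepsilon/2)(n+1). \tag{4}$$

*Proof.* Two keys of equal level below $L$ are separated by a higher key, by Lemma 2(a). After step 2, the padded list is tie-free: entries of level $L$ are not adjacent, and the sequence $\nu(1),\nu(2),\ldots$ is tie-free. Its levels are at most $L+g-1$. Step 3 replaces a prefix and a suffix by their maxima, which preserves tie-freeness.

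The prefix and the suffix each have $u+1$ entries. Each is tie-free, so it has at least $\log(u+2)$ distinct levels, all at least $L$. This proves the second claim.

Finally, $\bar m+1\le(1+2/K)(m+1)$, and $2^L(m+1)\le(1+8/K)(n+1)$ whether or not $S$ is regular. Since $(1+2/K)(1+8/K)\le1+\varepsilon/2$, we get (4). ∎

**Lemma 4.** *Given $\tau$, the probability that $S$ is not regular is at most $4^{1-M}$.*

*Proof.* We may assume $M\ge1$. Let $Z=\sum_{y\in S}(2^{\min\{s(y),M\}+1}-2)$. By Lemma 2(c),
$$2^M(|S_M|+1)\le n+2^{M+1}+Z,$$
and $2^{M+1}\le(n+1)/K$ by (3). So if $S$ is not regular, then $Z>7(n+1)/K$. On the other hand, $E[Z]\le2n/K$ by (2).

Apply (1) to $X=Z/2^{M+1}$ with $\mu=(n+1)/(K2^M)$. Since $\mu\ge2^M$, the probability is at most $4/\mu^2\le4^{1-M}$. ∎

**Height Analysis.** The height bound requires no probability.

**Theorem 1.** *A zip-lock tree with $n$ keys has height at most $\lceil\log(n+1)+\varepsilon\rceil$.*

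*Proof.* By Lemma 3, the height is at most $L+g=\lceil\log(2^L(\bar m+1))\rceil$. Now use (4) and $\log(1+\varepsilon/2)\le\varepsilon$. ∎

**Depth Analysis.** We can now prove our main theorem.

**Theorem 2.** *Let $\delta_j$ be the expected depth of the $j$-th smallest key in a zip-lock tree with $n$ keys, and let $j^*=\min\{j,n+1-j\}$. Then*
$$\delta_j\le f(n+1)-1+\varepsilon+O\!\left(\frac1{\sqrt{\varepsilon n}}\right)
\qquad\text{and}\qquad
\delta_j\le\frac12\log\frac n\varepsilon+O\!\left(1+\frac{j^*\log n}{\sqrt{\varepsilon n}}\right).$$

*Proof.* Let $x$ be the key. We fix $\tau$, and hence $M$. By (3), $2^{-M}=O(1/\sqrt{\varepsilon n})$.

Let $Y$ indicate the event that $x\notin S_L$ and $x$ has an ancestor of level $L$. The nodes on the path to $x$ have distinct levels between $\ell(x)$ and $L+g-1$. Therefore
$$\operatorname{depth}(x)\le(L+g-1+Y)-\min\{\ell(x),L\}+\mathbf 1[x\in S_L]. \tag{5}$$

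To bound the first term, fix everything except $\sigma$, and suppose $x\notin S_L$. An ancestor of level $L$ must be the predecessor or the successor of $x$ in $S_L$, and it must have received level $L$ in step 1. At most one of these two keys has an odd position in the padded list. Each value of $\sigma\bmod q$ has probability at most $1/q+2^{-2\omega}$. Using $q\ge\bar m/2$ and $2t\le\bar m+1$, we get
$$E[Y]\le\frac tq+\frac1{\bar m}\le\frac{2t}{\bar m+1}+\frac2{\bar m}\le\frac{2t}{\bar m+1}+2^{2-M}.$$
This bound also holds when $x\in S_L$, since then $Y=0$. By Lemma 1 and (4),
$$L+g-1+\frac{2t}{\bar m+1}=L+g+1-\frac{2^g}{\bar m+1}=f\bigl(2^L(\bar m+1)\bigr)\le f(n+1)+\varepsilon.$$

For the other two terms of (5), Lemmas 2(b) and 4 give
$$E[\min\{\ell(x),L\}]\ge\sum_{i=1}^M\Pr(x\in S_i\text{ and }S\text{ is regular})\ge1-2^{-M}-M4^{1-M}$$
and
$$\Pr(x\in S_L)\le2^{1-M}+4^{1-M}.$$
Substituting in (5) yields $f(n+1)-1+\varepsilon+O(2^{-M})$, which is the first bound.

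For the second bound, suppose $j^*=j$; the other case is symmetric. Except with probability $j2^{1-M}+4^{1-M}$, the set $S$ is regular and none of its first $j$ keys is in $S_M$. In that event $L=M\ge1$, and $x$ precedes the first key $y$ of $S_L$. Every ancestor of $x$ then has level below $L$ or at least $\ell(y)$. By Lemma 3,
$$\operatorname{depth}(x)\le L+(L+g-\ell(y))\le L+g+1-\log(u+2).$$
We have $2^g\le4(m+1)$ and $u+2\ge(m+1)/K$. So by (3), this is at most
$$M+\log K+3\le\tfrac12\log(K(n+1))+3.$$
By Theorem 1, the exceptional event contributes $O(j2^{-M}\log n)$ to the expectation. ∎

This gives the following comparison with perfectly balanced trees and with zip-zip trees.

**Corollary 1.** *Suppose $1/\log n\le\varepsilon\le1$.*

1. *For every $j$, we have $\delta_j\le D(n)+\varepsilon+o(1)\le\log n-0.9139+\varepsilon+o(1)$.*
2. *If $j^*\le n^{0.49}$, then $\delta_j\le\frac12\log n+O(\log\log n)$.*
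3. *For all sufficiently large $n$ and every $j$, we have $\delta_j\le H_j+H_{n-j+1}-1-0.03\log n$.*

*Proof.* The first two parts follow from Theorem 2 and Lemma 1. For the third, note that $H_j+H_{n-j+1}\ge\ln j^*+\ln(n/2)$. This is always at least $0.69\log n-1$, so part 2 handles $j^*\le n^{0.49}$. For larger $j^*$ it is at least $1.032\log n-1$, and part 1 applies. ∎

Every binary search tree has average depth at least $D(n)$. So in any randomized binary search tree, some key has expected depth at least $D(n)$, and part 1 is optimal up to its additive $\varepsilon+o(1)$.

**Insertion and Deletion.** Let $x$ be the key being inserted or deleted. Let $S^-$ be the set without $x$, and let $S^+=S^-\cup\{x\}$. For $i\ge0$, let $I_i$ be the largest open interval around $x$ that contains no key of $S^-$ with reach at least $i$. These intervals are nested. Let $\Delta_i=|S_i^+|-|S_i^-|$.

**Lemma 5.**

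*(a) The lists $S_i^-$ and $S_i^+$ agree outside $I_i$.*

*(b) We have $0\le\Delta_i\le3$. Given the ranks, $\Pr(\Delta_i\ne0)\le2^{s(x)-i}$.*

*(c) If $j\ge s(x)$ and $\Delta_j=0$, then for every $i\ge j$, the list $S_i^-$ occupies the same positions in $S_j^-$ as $S_i^+$ does in $S_j^+$.*

*Proof.* Part (a) follows by induction. The finite endpoints of $I_i$ are $i$-anchors and $I_{i-1}\subseteq I_i$, so the runs outside $I_i$ are the same for both sets.

For (b), we use induction from $\Delta_0=1$. The keys of $S^-_{i-1}\cap I_i$ form one run, say of length $a$. If $s(x)<i$, the corresponding run for $S^+$ has length $a+\Delta_{i-1}$, so $0\le\Delta_i\le\lceil\Delta_{i-1}/2\rceil$. Otherwise $x$ is an $i$-anchor that separates two runs with lengths $a_1+a_2=a+\Delta_{i-1}-1$. Then
$$\Delta_i=1+\Bigl\lfloor\frac{a_1+b_i}2\Bigr\rfloor+\Bigl\lfloor\frac{a_2+b_i}2\Bigr\rfloor-\Bigl\lfloor\frac{a+b_i}2\Bigr\rfloor.$$
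This integer lies between $(\Delta_{i-1}+b_i-1)/2\ge-1/2$ and $1+(\Delta_{i-1}+b_i)/2\le3$.

Now fix the ranks. By Lemma 2(b), each key other than $x$ is equally likely to be in $S_i^-$ as in $S_i^+$. Hence $E[\Delta_i]=\min\{1,2^{s(x)-i}\}$, and Markov's inequality completes (b).

For (c), the lists $S_j^-$ and $S_j^+$ have equal length and agree outside $I_j$. No key inside $I_j$ has reach above $j$. Later steps look only at positions and at reaches above $j$, so they treat the two lists identically. ∎

Thus, once the counts agree, the tree above that level keeps its shape, although some of its keys are replaced. The update algorithm climbs until this happens.

Write $S$ for the old set and $S'$ for the new one, with levels $\ell$ and $\ell'$. If $M=0$, or $M$ changes, or $S$ is not regular, we *rebuild* the tree from scratch. Otherwise we define *windows* $W_i=I_i$ for $1\le i\le M$, let $W_{M+1}$ be the whole key space, and perform the following rounds for $i=1,2,\ldots$.

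1. Find the endpoints of $W_i$ and the list $S_{i-1}\cap W_i$. To do so, walk in symmetric order from $x$ in both directions in the old tree, skipping each subtree whose root has level below $i-1$.
2. Form $S'_{i-1}\cap W_i$. If $i=1$, add or remove $x$. If $i>1$, replace the part inside $W_{i-1}$ by the list computed in the previous round.
3. If $i=M+1$, compute the cap levels for $S'_M$ and stop.
4. Otherwise, apply the promotion rule to obtain $S'_i\cap W_i$. The keys that are not promoted get new level $i-1$.
5. If $i\ge s(x)$ and $|S'_i\cap W_i|=|S_i\cap W_i|$, give the $k$-th key of the former list the old level of the $k$-th key of the latter, for each $k$, and stop.

At this point we know $|S'_M|$, since it was either counted in step 3 or is unchanged. If $S'$ is not regular, we rebuild. Otherwise, by Lemma 5, the levels we have computed are correct, and all other keys keep their levels.

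It remains to *relink* the tree. Let $J$ be the last round, and define
$$R=\{x\}\cup\bigcup_{i=1}^J(S_{i-1}\cap W_i),\qquad C=\sum_{i=1}^J|S_{i-1}\cap W_i|.$$
Let $U$ consist of the nodes of the old tree that are in $R$ or are endpoints of $W_1,\ldots,W_J$, together with all their ancestors. We detach the subtrees hanging from $U$, add or remove $x$, and build the heap-ordered tree on the resulting nodes with their new levels. We then reattach each subtree in its gap. The computation is done in scratch space, and only the fields that differ are written.

**Lemma 6.** *Relinking produces the zip-lock tree of $S'$. The rounds and the relinking take $O(C+J\log n)$ time and change $O(C+J^2)$ fields.*

*Proof.* We first locate the keys whose levels change.

*Claim. If $y\ne x$ and $\ell(y)\ne\ell'(y)$, then $y\in W_{\min\{k+1,J\}}$, where $k=\min\{\ell(y),\ell'(y)\}$. In particular, $y\in R$.*

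If $k+1\le\min\{J,M\}$, then $y$ is in exactly one of $S_{k+1}$ and $S'_{k+1}$, and Lemma 5(a) applies. Otherwise $\min\{k+1,J\}=J$. There is nothing to prove if $J=M+1$. If $J\le M$, then $y$ is in both $S_J$ and $S'_J$. By Lemma 5(c), equal positions in these two lists have equal levels. So $y$ has changed position, which is possible only inside $W_J$. Finally, $y\in R$ because $\ell(y)\ge k$. This proves the claim.

*Correctness.* Consider a nonempty detached subtree with root $z$, and let $k=\ell(z)$. Its keys are those between two consecutive members $v<w$ of $U\cup\{\pm\infty\}$. The neighbors of $x$ in $S$ belong to $U$, so $x\notin[v,w]$. The keys of the subtree are not in $R$, so they keep their levels.

If $v$ is finite, it is an ancestor of $z$, so $\ell(v)>k$. Suppose that $\ell'(v)\le k$. By the claim, $v\in W_i$ for $i=\min\{k+1,J\}$. The endpoints of $W_i$ are in $U\cup\{\pm\infty\}$, so $z\in W_i$ as well. But then $z\in S_{i-1}\cap W_i\subseteq R$, a contradiction. Hence $\ell'(v)>k$, and the same holds for $w$.

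Each detached subtree is therefore also a subtree of the zip-lock tree of $S'$. The other nodes form the top part of that tree, and this part is determined by their new levels. It is exactly what relinking builds.

*Time.* An ancestor of a key in $S_{i-1}\cap W_i$ either lies in that set or lies on the path to an endpoint of $W_i$. So $U\setminus R$ is covered by at most $2J$ paths from the root. By Theorem 1, round $i$ takes $O(\log n+|S_{i-1}\cap W_i|)$ time, and $|U|=O(C+J\log n)$. Using temporary marks, we can list $U$ in sorted order and relink it in $O(|U|)$ time.

*Changes.* Nodes outside $U$ do not change. The nodes of $R$ have $O(C+1)$ fields in all. Each of the $2J$ paths has at most $J$ nodes of level below $J$, which accounts for $O(J^2)$ fields.

The remaining nodes of $U$ are outside $R$ and have level at least $J$. They exist only if $J\le M$, and they lie outside $W_J$. By Lemma 5(c), the old and new trees restricted to $S_J$ and $S'_J$ have the same shape, with the same keys outside $W_J$. The subtrees in the gaps of $S_J$ outside $W_J$ are unchanged, by the claim. So a pointer of a remaining node can change only if it leads to a key of $S_J$ inside $W_J$, or into a gap of $S_J$ inside $W_J$. There are at most $2|S_J\cap W_J|+1\le2C+1$ such pointers. ∎

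**Theorem 3.** *Zip-lock trees are strongly history independent. An insertion or deletion takes $O(\log n+1/\varepsilon)$ expected time and changes $O(1/\varepsilon)$ fields in expectation.*

*Proof.* Every update produces the zip-lock tree of the new set, which depends only on that set, the ranks, and the seed. This gives history independence. For the costs, let $n=|S^-|$.

A rebuild takes $O(n)$ time. Indeed, we compute $S_1,\ldots,S_M$ in turn, and we stop early if $2^i(|S_i|+1)$ exceeds the bound in the definition of regularity. By Lemma 2(a), an early stop proves that the set is not regular. Until then, the $i$-th list has size $O(n/2^i)$.

The value of $M$ changes only if $\theta_i=n+2$ for some $i$. At most one $i$ satisfies $K4^i\le n+2<2K4^i$, so this has probability at most $2/(n+2)$. Now fix a $\tau$ for which $M$ does not change. If $M=0$, then $n<8K$, and the rebuild costs $O(K)$. If $M\ge1$, then by Lemma 4 and (3), one of the two sets fails to be regular with probability $O(K/n)$. Altogether, rebuilding costs $O(K)$ in expectation.

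It remains to bound $J$ and $C$ when $M\ge1$. Both are defined in terms of the lists, whether or not the sets are regular. For $i\le M+1$, we have
$$\Pr(J\ge i\mid\text{ranks})\le2^{s(x)+1-i}. \tag{6}$$
This is trivial if $i-1\le s(x)$. Otherwise $J\ge i$ implies $\Delta_{i-1}\ne0$, and Lemma 5(b) applies. By (2), it follows that $E[J^2]=O(1)$.

Let $V_i=\sum_{y\in S^-\cap W_i}2^{s(y)}$. By Lemma 5(a,b) and Lemma 2(c),
$$|S_{i-1}\cap W_i|\le3+|S^-_{i-1}\cap W_i|\le4+2^{2-i}V_i.$$
The right side depends only on the ranks, so (6) gives
$$E[C]\le O(1)+8\sum_{i=1}^{M+1}4^{-i}\,E\bigl[2^{s(x)}V_i\bigr].$$

Let $i\le M$, and let $y\in S^-$ have exactly $k$ keys between itself and $x$. Then $y\in W_i$ only if none of those $k$ keys is an $i$-anchor. Given the ranks of $x$ and $y$, the other ranks are four-wise independent. By (1), the conditional probability is at most $\min\{1,4/(kp_i)^2\}$, which we read as $1$ for $k=0$. The sum of these bounds over $k\ge0$ is at most $5/p_i$.

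Since $E[2^{s(x)}2^{s(y)}]\le4$, summing over both sides of $x$ gives $E[2^{s(x)}V_i]\le40/p_i$. For the last window, $E[2^{s(x)}V_{M+1}]\le4n$. By (2) and (3),
$$E[C]=O\Bigl(1+\sum_{i\ge1}4^{-i}/p_i+n4^{-M}\Bigr)=O(K).$$
The theorem follows from Lemma 6 and $K=O(1/\varepsilon)$. ∎

**Making Zip-lock Trees Compact and Persistent.** As with the just-in-time variant in [10], we let metadata fields have variable length. We store a rank or level $k$ in a self-delimiting code of $O(\log(k+2))$ bits.

**Theorem 4.** *A zip-lock tree has $O(n)$ bits of node metadata in expectation. With high probability, every node has $O(\log\log n)$ bits. If $\varepsilon n\ge\log^2n$, then every node has $O(1)$ bits in expectation.*

*Proof.* A rank has expectation 1. By a union bound, for any $c>1$, all ranks are at most $c\log n$ with probability $1-O(n^{1-c})$.

All levels are below $h=L+g\le\log(n+1)+2$. The keys of level at least $i$ form a tree of height at most $h-i$, so there are fewer than $2^{h-i}$ of them. The sum of all levels is therefore less than $2^h=O(n)$.

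For a single key $x$, Lemmas 2(b) and 4 give
$$E[\ell(x)]\le\sum_{i\ge1}2^{1-i}+O(\log n)\Pr(x\in S_L)=O\bigl(1+\log n/\sqrt{\varepsilon n}\bigr).\qquad∎$$

Together with Theorems 1–3, this answers the question of [10] on combining history independence with constant expected metadata.

Driscoll, Sarnak, Sleator, and Tarjan [6] showed that a linked structure of bounded in-degree can be made partially persistent with $O(1)$ amortized time and space per changed field and $O(1)$ time per access step. Applying their result to Theorems 1 and 3 gives the following.

**Corollary 2.** *A zip-lock tree that undergoes $n$ updates, starting from the empty set, can be made partially persistent in $O(n/\varepsilon)$ expected space. A search in any version takes $O(\log n)$ worst-case time.*

## 4 A Matching Lower Bound

In this section, we show that the $O(1/\varepsilon)$ bound on changes cannot be improved, whether or not history independence is required. For the height guarantee, the trade-off is due to Fagerberg [7]. We give a short parity argument that covers randomized algorithms and also applies to average depth.

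**Theorem 5.** *Let $0<\varepsilon\le1/256$. Suppose that a possibly randomized algorithm maintains a binary search tree with one of the following guarantees for all $n$.*

*(a) The expected average depth is at most $D(n)+\varepsilon$.*

*(b) The height is at most $\lceil\log(n+1)+\varepsilon\rceil$.*

*Then there are arbitrarily long update sequences on which it writes $\Omega(1/\varepsilon)$ pointer or key fields per update in expectation.*

*Proof.* Let $k$ be a large integer. Put $n=2^k-1$ in case (a), and $n=\lfloor2^{k-\varepsilon}\rfloor-1$ in case (b), where $k$ is large enough that $n\ge1/\varepsilon$. Call a gap *bad* if its depth is not $k$. We first show that whenever the tree has $n$ keys, the expected number of bad gaps is at most $4\varepsilon n$.

In case (a), let $\phi(v)=v+\frac32(2^{-v}-1)$. This function is convex, with $\phi(0)=0$, $\phi(1)=1/4$, and $\phi(-1)=1/2$. So it is at least $1/4$ at every nonzero integer. The gap depths satisfy $\sum2^{k-d}=n+1$, and hence $\sum\phi(d-k)=\sum(d-k)$. The last sum is $n$ times the excess of the average depth over $D(n)$, so its expectation is at most $\varepsilon n$. The bound follows.

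In case (b), every gap has depth at most $k$. The number of bad gaps is at most
$$\sum(2^{k-d}-1)=2^k-(n+1)\le1+\varepsilon(n+2)\le4\varepsilon n.$$

Next, suppose that none of the three gaps around two consecutive keys is bad. Then exactly one of the two keys is childless. They cannot both be childless, since one is an ancestor of the other. The one whose null pointer is the middle gap has depth $k$. Its other adjacent gap also has depth $k$, so its other pointer is null too.

Let $a=\lfloor1/(256\varepsilon)\rfloor$. Form $G=\lfloor n/(2a+1)\rfloor\ge42\varepsilon n$ disjoint groups of $2a+1$ consecutive keys. In a *phase*, delete the middle key of each group, and then insert $G$ keys that are larger than all others.

A group is *spoiled* if one of its keys is adjacent to a bad gap at the start or at the end of the phase. A gap touches at most two groups, so the expected number of spoiled groups is at most $16\varepsilon n\le G/2$.

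In an unspoiled group, childless and non-childless keys alternate, both at the start and at the end. Deleting the middle key reverses the parity of one half relative to the other. So all $a$ keys of one half change between being childless and not. The node holding each such key must have been written during the phase.

Thus a phase of $2G$ updates makes at least $aG/2$ writes in expectation, which is $a/4=\Omega(1/\varepsilon)$ per update. The phases can be repeated indefinitely. ∎

## 5 Future Work

Our update bounds hold in expectation, and we do not know whether a history-independent tree of height $\log n+O(1)$ can support updates in $O(\log n)$ time with high probability. It would also be interesting to have a biased version in which a key of weight $w$ has depth $\log(W/w)+O(1)$, where $W$ is the total weight, with logarithmic update time. Finally, we have not tuned our constants or run experiments, so the practical cost of zip-lock updates remains to be measured.
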